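\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bhtop}{\mathbf h^{\mathrm{top}}}
\newcommand{\htop}{h^{\mathrm{top}}}
\newcommand{\dimH}{\dim_{\mathrm H}}
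\newcommand{\dimB}{\dim_{\mathrm B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A short proof of the critical-measure dichotomy]
{A Short Proof of the Critical-Measure Dichotomy for Bedford--McMullen Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 28A78, 37B10}
\keywords{Hausdorff measure, self-affine set, weak specification,
quasi-multiplicative function}

\begin{abstract}
Let $K\subset\RR^d$ be the set coded, through a diagonal expanding integer matrix, by a
subshift with weak specification, and let $\gamma=\dimH K$. A recent theorem of Qiu and
Wang says that $0<\HH^\gamma(K)<\infty$ when the Hausdorff and box dimensions of $K$
agree, and that $\HH^\gamma$ is not $\sigma$-finite on $K$ when they differ. It contains
a conjecture made by Peres in 1994. We give a short, self-contained proof of the whole
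theorem which needs no equilibrium states, Gibbs estimates or ergodic theory. The measure
that detects non-$\sigma$-finiteness is built from independent words of lengths
$1,2,3,\ldots$, and the rigidity behind the dichotomy comes from one application of the
Cauchy--Schwarz inequality.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $m_1\ge\cdots\ge m_d\ge2$ be integers whose distinct values are $n_1>\cdots>n_s$,
where $s\ge2$, and put
\[
  \Lambda=\diag(m_1,\ldots,m_d),\qquad \cA=\prod_{j=1}^d\{0,\ldots,m_j-1\}.
\]
By a \emph{subshift} we mean a nonempty closed set $X\subset\cA^{\NN}$ that the left shift
maps into itself. Its \emph{language} $\cL(X)$ consists of the finite words, including the
empty one, that appear in points of $X$. We write $|I|$ for the length of a word $I$, and
$\cL_N(X)$ for the words of length $N$ in $\cL(X)$. One says that $X$ has \emph{weak
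specification} if, for some integer $p\ge0$, any $I,J\in\cL(X)$ admit a word $W$ with
$|W|\le p$ and $IWJ\in\cL(X)$. The set coded by $X$ is
\[
  K=R(X),\qquad R(x)=\sum_{k\ge1}\Lambda^{-k}x_k .
\]
For Hausdorff measure $\HH^\kappa$, Hausdorff dimension $\dimH$ and box dimension $\dimB$
we refer to \cite{Falconer}.

If $d=2$ and $X$ is the full shift on a subset of $\cA$, then $K$ is one of the carpets
whose dimensions were found by Bedford \cite{Bedford} and McMullen \cite{McMullen}. The
Hausdorff measure of a carpet in its own dimension is positive and finite when the two
dimensions agree. Peres \cite{Peres} showed that in all other cases it is infinite, and
not even $\sigma$-finite. He expected infinite measure beyond full shifts as well.

\begin{conjecture}[\cite{Peres}]
Let $d=2$ and let $X$ be a primitive subshift of finite type. Then $\dimH K<\dimB K$
implies $\HH^{\dimH K}(K)=\infty$.
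\end{conjecture}

Qiu and Wang \cite{QW} settled this in the following stronger form. Our purpose is to give
a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{QW}}]\label{thm:main}
Suppose that the subshift $X\subset\cA^{\NN}$ has weak specification, and write $K=R(X)$
and $\gamma=\dimH K$. Then $\dimB K$ exists, and
\begin{align*}
  \dimH K=\dimB K&\quad\Longleftrightarrow\quad 0<\HH^\gamma(K)<\infty,\\
  \dimH K<\dimB K&\quad\Longleftrightarrow\quad \HH^\gamma(K)=\infty.
\end{align*}
If $\dimH K<\dimB K$, then moreover $\HH^\gamma$ is not $\sigma$-finite on $K$.
\end{theorem}

The existence of $\dimB K$, and the fact that equal dimensions give positive finite
measure, are due to Z.~Feng \cite{ZFeng}. The proof in \cite{QW} relies on these results,
on the variational principle of Kenyon and Peres \cite{KP}, and on D.-J.~Feng's theory of
weighted equilibrium states \cite{DJFeng}. We assume none of them. Our outside tools are
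Fekete's lemma, the basic inequalities for Shannon entropy, and Kolmogorov's strong law of
large numbers.

The outline of the argument is that of \cite{QW}. As in \cite{Peres}, one perturbs an
optimal measure by an amount that decays with time. From \cite{QW} we take the power-law
form of the perturbation, the union bound over the lengths of joining words, the passage
from an interval of exponents to an open set of weights, and the downward induction along
the factors. The two main steps, however, are carried out differently.

First, \cite[Sections~4 and~5]{QW} partitions each $\cL_N(X)$ into pieces with exactly
uniform fibres, selects some of them by Carath\'eodory's theorem, and schedules them by
two rounding procedures. We simply draw the $r$-th block from a suitable distribution on
$\cL_r(X)$. Concavity of entropy replaces the schedules, and the strong law replaces the
partition.

Second, \cite[Section~6]{QW} shows that the perturbation gains something by using
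uniqueness, ergodicity and one-sided Gibbs bounds for weighted equilibrium states. We
count the occurrences of a fixed word and apply the Cauchy--Schwarz inequality
(Lemma~\ref{lem:rigid}). This also gives the uniform fibres needed when the dimensions
agree, so both halves of the theorem come from a single alternative. For norms of matrix
products, the analogue of Lemma~\ref{lem:rigid} was proved with equilibrium states by
Feng, Lo and Shen \cite[Section~5]{FLS}.

The preliminary material adapts known arguments, which are credited where they appear. We
do not discuss the further results of \cite{QW} on reducible sofic subshifts.

\smallskip
\noindent\textbf{Structure of the paper.}
In Section~\ref{sec:prelim} we set up the pressure and derive Theorem~\ref{thm:main} from
three propositions. The first collects known facts, which are reproved in
Section~\ref{sec:cubes}. The other two are proved in Sections~\ref{sec:measure}
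and~\ref{sec:rigidity}.

\section{Preliminaries and reduction of the main theorem}\label{sec:prelim}

From now on $X$ has weak specification with bound $p$. We write $f\lesssim g$ if $f\le Cg$
for a constant $C$, and $f\asymp g$ if also $g\lesssim f$. Implicit constants never depend
on the words, lengths or levels that vary in an estimate. We put
$x|_a^b=x_{a+1}\cdots x_b$. The Shannon entropy of a probability vector $\mu$ is $H(\mu)$,
and $\tau\mu$ is the image of $\mu$ under a map $\tau$.

\subsection{Factors and weighted pressure}

For $1\le i\le s$, let $\tau_i$ delete from a digit all coordinates $j$ with $m_j>n_i$,
and let $\tau_{s+1}$ delete every coordinate. These maps act letter by letter on words and
sequences. Put $X_i=\tau_i(X)$ and define $\pi_{i+1}$ by
$\tau_{i+1}=\pi_{i+1}\circ\tau_i$. Then $X_1=X$, each $X_i$ inherits weak specification
with bound $p$, and $X_{s+1}$ has exactly one word of each length. Set
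\[
  \htop_i=\lim_{N\to\infty}\frac1N\log\#\cL_N(X_i),\qquad
  \bhtop=(\htop_1,\ldots,\htop_s).
\]

Let $\varphi\ge0$ be a function on all words over a finite alphabet which is positive at
some word of each length. We call $\varphi$ \emph{quasi-multiplicative} if there is $C$
such that
\begin{equation}\label{eq:qm}
  \varphi(IJ)\le\varphi(I)\varphi(J)\le C\sum_{|W|\le p}\varphi(IWJ)
  \qquad\text{for all words }I,J.
\end{equation}
By weak specification, the indicator function of $\cL(X_i)$ is an example. The next lemma
is standard; compare \cite{Bowen} and \cite[Section~5]{DJFeng}.

\begin{lemma}\label{lem:qm}
Let $\varphi$ be quasi-multiplicative.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item So are $\varphi^u$ for $u>0$, $I\mapsto e^{c|I|}\varphi(I)$ for $c\in\RR$, and
  $J\mapsto\sum_{\pi I=J}\varphi(I)$ for any letter-to-letter map $\pi$.
  \item There is $\rho(\varphi)\in\RR$ with
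  $\sum_{|I|=N}\varphi(I)\asymp e^{N\rho(\varphi)}$. In particular,
  $\#\cL_N(X_i)\asymp e^{N\htop_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in \eqref{eq:qm} has a fixed number of terms, so it is comparable to its largest
term. This and $|W|\le p$ give the first two claims in (i). For the third, sum
\eqref{eq:qm} over all $I$ and $J$ with prescribed images under $\pi$.

For (ii), let $z_N=\sum_{|I|=N}\varphi(I)$. Summing \eqref{eq:qm} gives
\[
  z_{N+M}\le z_Nz_M\le C\sum_{j=0}^pz_{N+M+j}\le C'z_{N+M},
  \qquad C'=C\sum_{j=0}^pz_j.
\]
So $\log z_N$ is subadditive and $\log(z_N/C')$ is superadditive. By Fekete's lemma,
$e^{N\rho}\le z_N\le C'e^{N\rho}$ for some real $\rho$.
\end{proof}

For $\bb\in(0,\infty)^s$ and $N\ge1$, define
\[
  P_N(\bb)=\max_\mu\sum_{i=1}^sb_iH(\tau_i\mu),
\]
where $\mu$ ranges over probability vectors on $\cL_N(X)$. This maximum is computed by the
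nested sums of \cite{McMullen,KP,DJFeng}. Put $t_i=b_1+\cdots+b_i$, let $\Phi_1$ be the
indicator function of $\cL(X)$, and set
\begin{equation}\label{eq:Phi}
  \Phi_{i+1}(J)^{1/t_i}=\sum_{\pi_{i+1}I=J}\Phi_i(I)^{1/t_i},\qquad 1\le i\le s.
\end{equation}
Each $\Phi_i$ is quasi-multiplicative by Lemma~\ref{lem:qm}, is positive exactly on
$\cL(X_i)$, and depends only on $b_1,\ldots,b_{i-1}$.

\begin{lemma}\label{lem:maximizer}
For each $N$ there is a strictly positive probability vector $q$ on $\cL_N(X)$ such that
\begin{equation}\label{eq:identity}
  -\sum_{i=1}^sb_i\log(\tau_iq)(\tau_iI)=P_N(\bb)\qquad\text{for every }I\in\cL_N(X).
\end{equation}
The \emph{weighted pressure} $P(\bb)=\lim_NP_N(\bb)/N$ exists and equals
$t_s\,\rho(\Phi_s^{1/t_s})$.
\end{lemma}

\begin{proof}
For $J\in\cL_N(X_j)$ let $q_j(J)=\bigl(\Phi_j(J)/\Phi_{j+1}(\pi_{j+1}J)\bigr)^{1/t_j}$.
By \eqref{eq:Phi}, $q_j$ sums to $1$ on each fibre of $\pi_{j+1}$. Hence
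$q(I)=\prod_{j=1}^sq_j(\tau_jI)$ is a probability vector, and
$(\tau_iq)(\tau_iI)=\prod_{j\ge i}q_j(\tau_jI)$. The left side of \eqref{eq:identity}
therefore telescopes to
\[
  -\sum_{j=1}^st_j\log q_j(\tau_jI)=\log\Phi_{s+1}(\tau_{s+1}I)
  =t_s\log\sum_{|J|=N}\Phi_s(J)^{1/t_s},
\]
which does not depend on $I$. For any $\mu$ we have
$H(\tau_i\mu)\le-\sum_I\mu(I)\log(\tau_iq)(\tau_iI)$, with equality when $\mu=q$. So this
constant is $P_N(\bb)$. Lemma~\ref{lem:qm}(ii) gives the limit.
\end{proof}

Let $\cE$ be the set of $\bh\in\RR^s$ with the following property: for every $N\ge1$, some
probability vector $\mu$ on $\cL_N(X)$ satisfies $H(\tau_i\mu)\ge Nh_i$ for all $i$. Since
entropy is concave, $\cE$ is convex. Since $H(\tau_i\mu)\le\log\#\cL_N(X_i)$, every
$\bh\in\cE$ satisfies $\bh\le\bhtop$ coordinatewise. The next proof uses the block
averaging of Misiurewicz \cite{Misiurewicz}.

\begin{lemma}\label{lem:attain}
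For every $\bb\in(0,\infty)^s$, we have $P(\bb)=\max_{\bh\in\cE}\bb\cdot\bh$.
\end{lemma}

\begin{proof}
The definitions give $\bb\cdot\bh\le P(\bb)$ for $\bh\in\cE$. Let $\mu_M$ attain
$P_M(\bb)$, and restrict $M$ to a subsequence along which each $H(\tau_i\mu_M)/M$ has a
limit $h_i$. Then $\bb\cdot\bh=P(\bb)$. Fix $N$, cut a word of length $M$ into
$\lfloor M/N\rfloor$ blocks of length $N$ and a remainder, and let $\nu_M$ be the average
of the laws of these blocks under $\mu_M$. By subadditivity and concavity of entropy,
\[
  H(\tau_i\mu_M)\le\lfloor M/N\rfloor H(\tau_i\nu_M)+N\log\#\cA .
\]
Any limit point $\nu$ of $(\nu_M)$ thus has $H(\tau_i\nu)\ge Nh_i$ for all $i$. Hence
$\bh\in\cE$.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:main}}

Put $\theta_0=0$ and $\theta_i=\log n_s/\log n_i$, so that
$0<\theta_1<\cdots<\theta_s=1$. For $\beta>0$ define $\ba(\beta)\in(0,\infty)^s$ by
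\[
  a_i(\beta)=\theta_i^\beta-\theta_{i-1}^\beta,\qquad\text{and write }\ba=\ba(1).
\]
We say that $X$ has \emph{uniform fibres} if
\[
  \#\{I\in\cL(X):\tau_iI=J\}\asymp e^{|J|(\htop_1-\htop_i)}
  \qquad\text{for }1\le i\le s,\ J\in\cL(X_i).
\]

In the first proposition, (i) and (ii) are due to Z.~Feng \cite{ZFeng}, and (iii) goes
back to Kenyon and Peres \cite{KP}.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $\dimB K$ exists and equals $\ba\cdot\bhtop/\log n_s$.
  \item If $X$ has uniform fibres, then $0<\HH^{\dimB K}(K)<\infty$.
  \item $\dimH K\le P(\ba)/\log n_s$.
\end{enumerate}
\end{proposition}

The other two play the roles of \cite[Propositions~2.2 and~2.3]{QW}.

\begin{proposition}\label{prop:measure}
Let $\bh\in\cE$ satisfy $\ba\cdot\bh=P(\ba)$. If $P(\ba(\beta))>\ba(\beta)\cdot\bh$ for
some $\beta\in(3/4,1)$, then $\HH^{P(\ba)/\log n_s}$ is not $\sigma$-finite on $K$.
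\end{proposition}

\begin{proposition}\label{prop:rigidity}
Let $\bh\in\cE$. If $P(\ba(\beta))=\ba(\beta)\cdot\bh$ for all $\beta$ in a nonempty open
subinterval of $(0,1)$, then $\bh=\bhtop$ and $X$ has uniform fibres.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Propositions~\ref{prop:known}--\ref{prop:rigidity}]
By Lemma~\ref{lem:attain}, choose $\bh\in\cE$ with $\ba\cdot\bh=P(\ba)$. The same lemma
gives
\[
  \ba(\beta)\cdot\bh\le P(\ba(\beta))\le\ba(\beta)\cdot\bhtop\qquad\text{for all }\beta>0.
\]

Suppose that the first inequality is an equality for all $\beta\in(3/4,1)$. Then $X$ has
uniform fibres by Proposition~\ref{prop:rigidity}. Proposition~\ref{prop:known}(ii) gives
$\gamma=\dimB K$ and $0<\HH^\gamma(K)<\infty$.

Otherwise it is strict for some $\beta\in(3/4,1)$. Propositions~\ref{prop:measure}
and~\ref{prop:known}(iii) then show that $\gamma=P(\ba)/\log n_s$ and that $\HH^\gamma$ is
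not $\sigma$-finite on $K$. In particular $\HH^\gamma(K)=\infty$. Strictness also forces
$\bh\ne\bhtop$. As $\bh\le\bhtop$, we get $P(\ba)=\ba\cdot\bh<\ba\cdot\bhtop$, which means
$\gamma<\dimB K$.

One of these two cases occurs, so both equivalences follow.
\end{proof}

\section{Approximate cubes and the dimension estimates}\label{sec:cubes}

Given a level $k\ge1$, write $k_i=\lfloor\theta_ik\rfloor$. The \emph{level-$k$ cube} of
$x\in\cA^{\NN}$ is
\[
  Q_k(x)=\bigl\{x'\in\cA^{\NN}:
  \tau_i(x'|_{k_{i-1}}^{k_i})=\tau_i(x|_{k_{i-1}}^{k_i})\text{ for }1\le i\le s\bigr\}.
\]
These sets form a clopen partition of $\cA^{\NN}$. A cube prescribes exactly the first
$k_i$ digits of each coordinate with base $n_i$. So $R$ maps distinct level-$k$ cubes onto
distinct closed cells of a rectangular grid, with sides
$n_i^{-k_i}\in[n_s^{-k},n_1n_s^{-k}]$. Consequently $\diam R(Q)\asymp n_s^{-k}$, and a set
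of diameter at most $n_s^{-k}$ meets $R(Q)$ for at most $3^d$ level-$k$ cubes $Q$. The
mass distribution principle takes the following form.

\begin{lemma}\label{lem:mass}
Let $\nu$ be a nonzero finite Borel measure on $X$, let $\kappa\ge0$, and put
$\varepsilon_k=n_s^{k\kappa}\max_x\nu(Q_k(x))$. If $(\varepsilon_k)$ is bounded, then
$\HH^\kappa(K)>0$. If $\varepsilon_k\to0$, then $\HH^\kappa$ is not $\sigma$-finite on $K$.
\end{lemma}

\begin{proof}
Regard $\lambda=R\nu$ as an outer measure. If $n_s^{-k-1}<\diam U\le n_s^{-k}$, then
$\lambda(U)\le3^dn_s^\kappa\varepsilon_k(\diam U)^\kappa$; single points are handled by
letting $k\to\infty$. Summing over fine covers gives
$\lambda(E)\le3^dn_s^\kappa(\limsup_k\varepsilon_k)\HH^\kappa(E)$ whenever
$\HH^\kappa(E)<\infty$. As $\lambda(K)>0$, both claims follow.
\end{proof}

We shall join words in a way that keeps the position of every block fixed. Put
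$D=(p+1)(\#\cA)^p$.

\begin{lemma}\label{lem:join}
Let $0=T_0\le T_1\le\cdots$ be integers, either finite in number or tending to infinity.
To each sequence of words $I_r\in\cL_{T_r-T_{r-1}}(X)$ one can assign a point $x\in X$ so
that $x|_0^{T_r}$ depends only on $I_1,\ldots,I_r$ and, for all $i$ and $r$, each value of
$\tau_i(x|_{T_{r-1}}^{T_r})$ is compatible with at most $D$ values of $\tau_iI_r$.
\end{lemma}

\begin{proof}
Suppose that $A=x|_0^{T_{r-1}}\in\cL(X)$ has been defined. Choose, by a fixed rule, a word
$W$ with $|W|\le p$ and $AWI_r\in\cL(X)$, and let $x|_0^{T_r}$ be the prefix of $AWI_r$ of
length $T_r$. In the infinite case this defines a point of the closed set $X$. In the
finite case, extend the last word to a point of $X$. Now $x|_{T_{r-1}}^{T_r}$ is $WI_r$
with its last $|W|$ letters removed. Its image under $\tau_i$ therefore determines
$\tau_iI_r$ once we know $|W|\in\{0,\ldots,p\}$ and at most $p$ further letters.
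\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:known}]
(i) A level-$k$ cube that meets $X$ is specified by a tuple
$(J_1,\ldots,J_s)\in\prod_i\cL_{k_i-k_{i-1}}(X_i)$. Conversely, given such a tuple, choose
$I_i\in\cL(X)$ with $\tau_iI_i=J_i$ and join these words by Lemma~\ref{lem:join} with
$T_i=k_i$. At most $D^s$ tuples lead to the same cube. By Lemma~\ref{lem:qm}(ii), the
number of level-$k$ cubes meeting $X$ is thus $\asymp e^{k\,\ba\cdot\bhtop}$. This proves
(i), and covering by these cubes shows that $\HH^{\dimB K}(K)<\infty$.

(ii) For each word of $\cL_M(X)$ choose a point of $X$ that begins with it, and let
$\nu_M$ be uniform on these points. If $Q$ is a level-$k$ cube and $M\ge k$, uniform
fibres give
\[
  \nu_M(Q)\lesssim\frac{\#\cL_{M-k}(X)}{\#\cL_M(X)}
  \prod_{i=1}^se^{(k_i-k_{i-1})(\htop_1-\htop_i)}\asymp e^{-k\,\ba\cdot\bhtop}.
\]
Cubes are clopen, so a weak-star limit point of $(\nu_M)$ obeys the same bound.
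Lemma~\ref{lem:mass} gives $\HH^{\dimB K}(K)>0$.

(iii) We use the argument of \cite{McMullen,KP}. Fix $N$, and take $q$ from
Lemma~\ref{lem:maximizer} with $\bb=\ba$. Let $\nu$ be the measure on $\cA^{\NN}$ under
which the consecutive blocks of length $N$ are independent with law $q$. Let $x\in X$ have
blocks $x^1,x^2,\ldots$, and for real $y\ge0$ put
\[
  S_i(y)=-\sum_{1\le j\le y/N}\log(\tau_iq)(\tau_ix^j),\qquad
  V(y)=\sum_{i=1}^s\bigl(S_i(\theta_iy)-S_i(\theta_{i-1}y)\bigr).
\]
The terms of $S_i$ are nonnegative and bounded, so $S_i(y)=O(y)$. For fixed
$\theta\in[0,1]$, a change of variables therefore gives
$\int_1^TS_i(\theta y)y^{-2}\,dy=\theta\int_1^TS_i(y)y^{-2}\,dy+O(1)$ as $T\to\infty$.
Together with \eqref{eq:identity}, this yields
\[
  \int_1^T\frac{V(y)}{y^2}\,dy=\int_1^T\frac{\sum_ia_iS_i(y)}{y^2}\,dy+O(1)
  \le\frac{P_N(\ba)}N\log T+O(1).
\]
Since $V(y)=V(\lfloor y\rfloor)+O(1)$, it follows that
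$\liminf_kV(k)/k\le P_N(\ba)/N$.

A sequence lies in $Q_k(x)$ if it satisfies two conditions: its blocks inside each
$(k_{i-1},k_i]$ have the same $\tau_i$-images as those of $x$, and the at most $s$ blocks
straddling $k_1,\ldots,k_s$ equal those of $x$. Hence $\nu(Q_k(x))\gtrsim e^{-V(k)}$. So
if $\xi>P_N(\ba)/N$, every $x\in X$ has $\nu(Q_k(x))\ge e^{-\xi k}$ for infinitely many
$k$. There are at most $e^{\xi k}$ level-$k$ cubes of this mass. Thus $\HH^\kappa(K)=0$
whenever $\sum_ke^{\xi k}n_s^{-k\kappa}<\infty$, that is, whenever $\kappa>\xi/\log n_s$.
Let $\xi\downarrow P_N(\ba)/N$ and then $N\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:measure}}\label{sec:measure}

We use Kolmogorov's strong law in the following form \cite[Chapter~VII]{Feller}. If
$Y_1,Y_2,\ldots$ are independent, $0<c_r\uparrow\infty$ and
$\sum_r\operatorname{Var}(Y_r)/c_r^2<\infty$, then
$\sum_{r\le n}(Y_r-\EE Y_r)=o(c_n)$ almost surely.

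\subsection{The measure}

By Lemma~\ref{lem:attain} and the hypothesis, there is a vector $\Delta$ with
$\bh+\Delta\in\cE$ and $\ba(\beta)\cdot\Delta>0$. Convexity gives
$\bh+r^{2\beta-2}\Delta\in\cE$ for every integer $r\ge1$. So there are probability vectors
$\mu_r$ on $\cL_r(X)$ with
\begin{equation}\label{eq:entropy}
  H(\tau_i\mu_r)\ge rh_i+r^{2\beta-1}\Delta_i,\qquad 1\le i\le s.
\end{equation}
Let $\PP=\bigotimes_r\mu_r$ be the law of a sequence $\omega=(I_r)_{r\ge1}$ of independent
words, and put
\[
  Y_{r,i}(\omega)=-\log(\tau_i\mu_r)(\tau_iI_r).
\]
Then $\EE Y_{r,i}=H(\tau_i\mu_r)$. As $\tau_iI_r$ takes at most $(\#\cA)^r$ values, we have
$\PP(Y_{r,i}>r\log\#\cA+y)\le e^{-y}$ for $y\ge0$, and so $\EE Y_{r,i}^2=O(r^2)$. Fix
$\delta\in(3/4,\beta)$. Since $\sum_rr^{2-4\delta}<\infty$, the strong law applies with
$c_r=r^{2\delta}$. Hence, for $M$ large enough, the event
\[
  G=\Bigl\{\omega:\Bigl|\sum_{r\le n}(Y_{r,i}-\EE Y_{r,i})\Bigr|\le Mn^{2\delta}
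  \text{ for all $n$ and $i$}\Bigr\}
\]
has positive probability. Join the words $I_r$ by Lemma~\ref{lem:join} with
$T_r=r(r+1)/2$, and call the resulting point $\Pi(\omega)\in X$. The map $\Pi$ is
continuous, and
\[
  \nu(E)=\PP(G\cap\Pi^{-1}E)
\]
defines a nonzero finite Borel measure on $X$.

\subsection{The mass of a cube}

Let $Q$ be a level-$k$ cube with $k$ large, and let
\[
  B_i=\{r\ge1:k_{i-1}\le T_{r-1},\ T_r\le k_i\}.
\]
The sets $B_i$ are disjoint and lie in $[1,\sqrt{2k}]$. Each is an interval of integers,
with endpoints $\sqrt{2\theta_{i-1}k}+O(1)$ and $\sqrt{2\theta_ik}+O(1)$. Comparison with
integrals gives
\[
  \sum_{r\in B_i}r=a_ik+O(\sqrt k),\qquad
  \sum_{r\in B_i}r^{2\beta-1}=\frac{(2k)^\beta}{2\beta}\,a_i(\beta)+O(\sqrt k).
\]
By \eqref{eq:entropy} and $\ba\cdot\bh=P(\ba)$, uniformly for $\omega\in G$,
\begin{equation}\label{eq:information}
  \sum_{i=1}^s\sum_{r\in B_i}Y_{r,i}(\omega)\ge kP(\ba)+ck^\beta-O(k^\delta),
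  \qquad c=\frac{2^\beta}{2\beta}\,\ba(\beta)\cdot\Delta>0.
\end{equation}

Call the family $(\tau_iI_r)_{1\le i\le s,\,r\in B_i}$ the \emph{record} of $\omega$. Its
entries are independent, because the $B_i$ are disjoint. So the set of sequences with the
same record as $\omega$ has probability
$\exp\bigl(-\sum_i\sum_{r\in B_i}Y_{r,i}(\omega)\bigr)$. If $\Pi(\omega)\in Q$, then $Q$
prescribes $\tau_i(\Pi(\omega)|_{T_{r-1}}^{T_r})$ for every $r\in B_i$. By
Lemma~\ref{lem:join}, at most $D^{\sqrt{2k}}$ records occur on $\Pi^{-1}Q$. Applying
\eqref{eq:information} to those that occur on $G\cap\Pi^{-1}Q$, we obtain
\begin{equation}\label{eq:cube-mass}
  \nu(Q)\le D^{\sqrt{2k}}\exp\bigl(-kP(\ba)-ck^\beta+O(k^\delta)\bigr)
  \le\exp\bigl(-kP(\ba)-\tfrac c2k^\beta\bigr)
\end{equation}
for all large $k$, uniformly in $Q$. Lemma~\ref{lem:mass} with $\kappa=P(\ba)/\log n_s$
completes the proof.\qed

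\section{Proof of Proposition~\ref{prop:rigidity}}\label{sec:rigidity}

\subsection{Affine growth rates}

\begin{lemma}\label{lem:rigid}
Let $\varphi$ be quasi-multiplicative, and suppose that $\rho(\varphi^u)=\alpha+cu$ for
all $u$ in a nonempty open subinterval of $(0,\infty)$. Then $\varphi(J)\asymp e^{c|J|}$
for all words $J$ with $\varphi(J)>0$.
\end{lemma}

\begin{proof}
Dividing $\varphi(I)$ by $e^{c|I|}$, we may assume that $c=0$. For $u$ in the interval,
put
\[
  w_u(I)=e^{-\alpha|I|}\varphi(I)^u,\qquad
  \langle f\rangle_u=\sum_{|I|\le N}f(I)\,w_u(I).
\]
By Lemma~\ref{lem:qm}, $w_u$ is quasi-multiplicative and $\langle1\rangle_u\asymp N$. Fix
$u\ne v$ such that $u$, $v$ and $2v-u$ lie in the interval. Let $J$ be a nonempty word
with $\varphi(J)>0$, and let $F(I)$ be the number of occurrences of $J$ in $I$. The
implicit constants below are independent of both $J$ and $N$.

Two applications of \eqref{eq:qm} give
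\[
  w_v(A)w_v(J)w_v(A')\lesssim\sum_{|W|,|W'|\le p}w_v(AWJW'A').
\]
Let $N\ge3(|J|+2p)$, and sum this over all $A,A'$ of length at most $N/3$. Each pair
$(AW,W'A')$ arises at most $(p+1)^2$ times, so
\begin{equation}\label{eq:first-moment}
  w_v(J)N^2\lesssim\sum_{|A_1JA_2|\le N}w_v(A_1JA_2)=\langle F\rangle_v.
\end{equation}

Next, $F(I)^2$ counts ordered pairs of occurrences of $J$ in $I$. At most $2|J|F(I)$ of
these pairs overlap or coincide. The others correspond, two to one, to factorizations
$I=A_1JA_2JA_3$. The first inequality in \eqref{eq:qm} therefore gives
\begin{equation}\label{eq:second-moment}
  \langle F^2\rangle_u\le2w_u(J)^2\langle1\rangle_u^3+2|J|w_u(J)\langle1\rangle_u^2
  \lesssim w_u(J)^2N^3+|J|w_u(J)N^2.
\end{equation}

Since $w_v^2=w_uw_{2v-u}$, the Cauchy--Schwarz inequality gives
$\langle F\rangle_v^2\le\langle F^2\rangle_u\langle1\rangle_{2v-u}$. By
\eqref{eq:first-moment} and \eqref{eq:second-moment},
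\[
  w_v(J)^2N^4\lesssim w_u(J)^2N^4+|J|w_u(J)N^3.
\]
Letting $N\to\infty$ gives $w_v(J)\lesssim w_u(J)$, that is, $\varphi(J)^{v-u}\lesssim1$.
Using this once with $v>u$ and once with $v<u$, we conclude that $\varphi(J)\asymp1$.
\end{proof}

\subsection{Descent along the factors}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
The functions $\beta\mapsto\theta_i^\beta$, $1\le i\le s$, are exponentials with distinct
bases, so they are linearly independent on every interval. The same is then true of the
functions $a_i(\beta)$. Hence the given interval contains $\beta_1,\ldots,\beta_s$ such
that the vectors $\ba(\beta_j)$ form a basis of $\RR^s$. Their combinations
$\bb=\sum_j\lambda_j\ba(\beta_j)$ with all $\lambda_j>0$ fill an open set
$\cU\subset(0,\infty)^s$. For such $\bb$, Lemma~\ref{lem:attain} gives
\[
  \bb\cdot\bh\le P(\bb)\le\sum_j\lambda_jP(\ba(\beta_j))=\bb\cdot\bh.
\]
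In view of Lemma~\ref{lem:maximizer}, this proves the case $i=s$ of the statement
\begin{equation}\label{eq:descent}
  t_i\,\rho(\Phi_i^{1/t_i})=b_1h_1+\cdots+b_ih_i\qquad\text{for all }\bb\in\cU.
\end{equation}

Assume \eqref{eq:descent} for some $i$. Fix $\bb\in\cU$ and vary $b_i$ alone. The function
$\Phi_i$ does not change, while $u=1/t_i$ runs through an open interval. On that interval
\eqref{eq:descent} reads
\[
  \rho(\Phi_i^u)=h_i+c_iu,\qquad\text{where }c_i=\sum_{j<i}b_j(h_j-h_i).
\]
By Lemma~\ref{lem:rigid},
\begin{equation}\label{eq:flat}
  \Phi_i(J)\asymp e^{c_i|J|}\qquad\text{for }J\in\cL(X_i).
\end{equation}
It follows that $\rho(\Phi_i^u)=\htop_i+c_iu$ for \emph{every} $u>0$, and comparing the
two formulas gives $h_i=\htop_i$. If $i\ge2$, then summing \eqref{eq:Phi} over the words
of a given length yields
\[
  t_{i-1}\,\rho(\Phi_{i-1}^{1/t_{i-1}})=t_{i-1}\,\rho(\Phi_i^{1/t_{i-1}})
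  =t_{i-1}h_i+c_i=\sum_{j<i}b_jh_j.
\]
This is \eqref{eq:descent} for $i-1$. By downward induction, $\bh=\bhtop$ and
\eqref{eq:flat} holds for all $i$ and all $\bb\in\cU$.

Finally, fix $\bb\in\cU$ and $i<s$, and note that $c_{i+1}-c_i=t_i(h_i-h_{i+1})$.
Substituting \eqref{eq:flat} into both sides of \eqref{eq:Phi} gives
\[
  \#\{I\in\cL(X_i):\pi_{i+1}I=J\}\asymp e^{|J|(h_i-h_{i+1})}
  \qquad\text{for }J\in\cL(X_{i+1}).
\]
Multiplying these estimates along $X_1\to\cdots\to X_s$ shows that $X$ has uniform fibres.
\end{proof}

\begin{remark}
The refinement for gauge functions in \cite[Section~2.2]{QW} follows as well. Suppose that
$\dimH K<\dimB K$, and let $\beta_0\in(3/4,1)$. Then $\bh\ne\bhtop$ in the proof of
Theorem~\ref{thm:main}, so Proposition~\ref{prop:rigidity} lets us take
$\beta\in(\beta_0,1)$ in Section~\ref{sec:measure}. By \eqref{eq:cube-mass} and the proof
of Lemma~\ref{lem:mass}, the Hausdorff measure with gauge
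$r^\gamma\exp\{-(\log(1/r))^{\beta_0}\}$ is not $\sigma$-finite on $K$.
\end{remark}

\end{document}
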